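\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Pb}{\overline{\Pi}}

\begin{document}
\title[The integral test for L\'evy processes at zero]{A short proof of the integral test for multivariate L\'evy processes at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Einmahl's integral test, which determines $\limsup_{t\downarrow0}|X_t|/b(t)$ for a $d$-dimensional L\'evy process $X$. The only tools are the L\'evy--Khintchine formula, Fourier inversion and the strong Markov property. A Gaussian component is allowed. The law of a very slowly varying function follows as a corollary.
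\end{abstract}

\maketitle

\section{Introduction}
Consider a L\'evy process $\{X_t:t\ge0\}$ in $\R^d$ with c\`adl\`ag paths, $X_0=0$ and triplet $(\gamma,\Sigma,\Pi)$. Thus $\E\exp(i\langle\theta,X_t\rangle)=\exp(t\Psi(\theta))$, where
\begin{equation}\label{LK}
\Psi(\theta)=i\langle\gamma,\theta\rangle-\tfrac12\langle\theta,\Sigma\theta\rangle+\int\bigl(e^{i\langle\theta,y\rangle}-1-i\langle\theta,y\rangle\ind_{\{|y|\le1\}}\bigr)\Pi(dy).
\end{equation}
We write $|\cdot|$ for the Euclidean norm and put $\Pb(x)=\Pi\{y:|y|>x\}$. Given a normalizing function $b$, the problem is to compute
\[
L:=\limsup_{t\downarrow0}\frac{|X_t|}{b(t)}
\]
from the triplet.

For $b(t)=\sqrt{2t\log\log1/t}$ the answer goes back to Khintchine \cite{Kh}: almost surely $L^2$ is the largest eigenvalue of $\Sigma$. When $\Sigma=0$, smaller functions $b$ can give $0<L<\infty$, as examples of Fristedt \cite{Fri} show. In dimension one, Bertoin, Doney and Maller \cite{BDM} identified $L$ for $b(t)=\sqrt t$ by an integral test, and Savov \cite{Sav} carried the test over to a large class of functions $b$. Einmahl \cite{E} proved it in every dimension, under weaker assumptions on $b$, and deduced from it a law of a very slowly varying function.

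The proofs in \cite{BDM,Sav,E} separate the small jumps from the large ones along a geometric sequence of times. The small jumps are then handled by Berry--Esseen type estimates in \cite{BDM,Sav}. In \cite{E} they are handled by a Fuk--Nagaev type maximal inequality from \cite{EL} and by a Gaussian comparison inequality. These two results concern sums of independent random vectors, and a lemma on third moments at small times transfers them to continuous time. The lower bound in \cite{E} also uses Blumenthal's zero-one law and the Feller--Chung lemma.

The proof below needs none of these tools, and it does not decompose the paths. We first show that $L$ is determined by the probabilities $\PP\{|X_t|>\alpha b(t)\}$ at fixed times. These are then estimated directly from \eqref{LK}.

\section{Statement of Main Results}
For $r>0$ let
\[
Q(r)=\Sigma+\int_{|y|\le r}yy^{\top}\Pi(dy),\qquad V(r)=\sup_{|z|\le1}\langle z,Q(r)z\rangle,
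\]
so that $V(r)$ is the largest eigenvalue of $Q(r)$. Throughout, $b:\,]0,1]\to\,]0,\infty[$ is continuous and increasing. We use the following conditions, in which $\rho>0$ and $0<t_0\le1$:
\begin{gather}
b(t)/t\to\infty\ \text{ as }t\downarrow0,\label{b1}\\
b(s)/b(t)\le(s/t)^{\rho},\quad0<s\le t\le t_0,\label{b2}\\
\forall\,\epsilon>0\ \exists\,\delta_\epsilon>0:\quad b(s)/b(t)\ge(1-\epsilon)s/t,\quad0<s\le t\le\delta_\epsilon,\label{b3}\\
\int_0^1\Pb(b(t))\,dt<\infty.\label{jumps}
\end{gather}
For $\alpha>0$ define
\[
J(\alpha)=\int_0^1\exp\left(-\frac{\alpha^2b^2(t)}{2tV(b(t))}\right)\frac{dt}t,
\]
the integrand being $0$ where $V(b(t))=0$. We set $\sup\emptyset=0$.

\begin{theo}\label{main}
Assume \eqref{b1}--\eqref{jumps} with $\rho>1/3$. Then almost surely
\[
\limsup_{t\downarrow0}\frac{|X_t|}{b(t)}=\sup\{\alpha>0:J(\alpha)=\infty\}\in[0,\infty].
\]
\end{theo}

For $\Sigma=0$ this is Theorem 2.3 of \cite{E}. It has the following consequence, which contains Theorems 2.1 and 2.2 and Corollary 2.1 of that paper.

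\begin{cor}\label{slow}
Let $h$ be continuous, non-decreasing and slowly varying at infinity, and let $b(t)=\sqrt{t\log\log1/t}/h(1/t)$ for small $t$. Define $\lambda\in[0,\infty]$ by
\[
\lambda^2=\limsup_{t\downarrow0}2V(b(t))h^2(1/t).
\]
\begin{itemize}
\item[(a)] If \eqref{jumps} holds, then $L\le\lambda$ almost surely.
\item[(b)] Let $0\le q<1$, and suppose that $h(x\exp((\log x)^\tau))/h(x)\to1$ as $x\to\infty$ whenever $0<\tau<1-q$. Then $L\ge(1-q)^{1/2}\lambda$ almost surely.
\end{itemize}
In particular, $L=\lambda$ almost surely if \eqref{jumps} holds and $q=0$.
\end{cor}

The probabilistic part of Theorem \ref{main} is a criterion which does not involve the triplet. Put
\[
p_\alpha(t)=\PP\{|X_t|>\alpha b(t)\},\qquad I(\alpha)=\int_0^1p_\alpha(t)\frac{dt}t.
\]

\begin{theo}\label{crit}
Assume \eqref{b2} with some $\rho>0$, and \eqref{b3}. Then, for every L\'evy process, $L=\sup\{\alpha>0:I(\alpha)=\infty\}$ almost surely.
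\end{theo}

Tests in terms of $I(\alpha)$ are classical and originate with Khintchine \cite{Kh}; see also \cite[Chapter IV]{GS} and \cite{Ku}. Kesten \cite{Ke} gave a related criterion for the limit points of a random walk. The closest precedent for our plan is Section 5 of \cite{E}. There a criterion of Kesten's type is proved with the help of a stopping time, under a stochastic boundedness assumption, and is combined with a Gaussian comparison based on \cite{KK} to study cluster sets. That argument obtains the boundedness from Theorem \ref{main}. Here the criterion needs no such input and can therefore be used to prove the theorem.

Comparison with a normal law through smooth test functions is an idea of Lindeberg \cite{Li}, and the use of independent increments along a geometric sequence is standard. Lemma \ref{cond} and the deduction of Corollary \ref{slow} follow \cite{E}, and we include their proofs. What we contribute is the short proof of Theorem \ref{crit} and the observation that, once it is available, the elementary Lemma \ref{fourier} is the only approximation result required.

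Section 3 contains the proofs of Theorems \ref{main} and \ref{crit}, and Section 4 that of Corollary \ref{slow}. The cluster set results of \cite{E} are not considered here.

\section{Proof of Theorem \ref{main}}
We first show that $I$ and $J$ have the same critical value. Theorem \ref{main} then follows from Theorem \ref{crit}, whose two halves are proved in subsections 3.1 and 3.2.

Assume the hypotheses of Theorem \ref{main}. Decreasing $t_0$, we may suppose that $b(t_0)\le1$ and that $b(s)/b(t)\ge s/(2t)$ for $0<s\le t\le t_0$. For $0<t\le t_0$ put
\[
\kappa(t)=t\int\Bigl(1\wedge\frac{|y|^3}{b^3(t)}\Bigr)\Pi(dy),\qquad m(t)=\frac t{b(t)}\Bigl(\gamma-\int_{b(t)<|y|\le1}y\,\Pi(dy)\Bigr).
\]

\begin{lem}\label{cond}
We have $\int_0^{t_0}\kappa(t)\,dt/t<\infty$, and $m(t)\to0$ as $t\downarrow0$.
\end{lem}

\begin{proof}
For $y\ne0$ let $s=s(y)\in\,]0,t_0]$ solve $b(s)=|y|\wedge b(t_0)$. By Fubini's theorem,
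\[
\int s(y)\,\Pi(dy)=\int_0^{t_0}\Pb(b(t))\,dt<\infty.
\]
If $s<t\le t_0$, then $|y|/b(t)\le(s/t)^\rho$ by \eqref{b2}. Hence
\[
\int_0^{t_0}\Bigl(1\wedge\frac{|y|^3}{b^3(t)}\Bigr)dt\le s+\int_s^\infty(s/t)^{3\rho}dt=\frac{3\rho}{3\rho-1}\,s,
\]
and integration with respect to $\Pi$ gives the first assertion.

If $t\le t_0$ and $b(t)<|y|\le1$, then $t\le s$ and $|y|\le b(s)/b(t_0)$, so that $t|y|/b(t)\le2s/b(t_0)$. Since $t/b(t)\to0$, the second assertion follows by dominated convergence.
\end{proof}

Let $W_t=X_t/b(t)-m(t)$, and let $G_t$ be a centered normal vector with covariance matrix $tQ(b(t))/b^2(t)$.

\begin{lem}\label{fourier}
For every $f\in C_c^\infty(\R^d)$ there is a constant $C_f$ such that
\[
|\E f(W_t)-\E f(G_t)|\le C_f\,\kappa(t),\qquad0<t\le t_0.
\]
\end{lem}

\begin{proof}
The characteristic functions of $W_t$ and $G_t$ at $\theta$ are $e^z$ and $e^w$, where
\[
z=t\Psi(\theta/b(t))-i\langle\theta,m(t)\rangle,\qquad w=-\frac{t\langle\theta,Q(b(t))\theta\rangle}{2b^2(t)}.
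\]
Writing $\xi=\langle\theta,y\rangle/b(t)$, we read off from \eqref{LK} that
\[
z-w=t\int_{|y|\le b(t)}\bigl(e^{i\xi}-1-i\xi+\xi^2/2\bigr)\Pi(dy)+t\int_{|y|>b(t)}\bigl(e^{i\xi}-1\bigr)\Pi(dy).
\]
The two integrands are bounded in modulus by $|\xi|^3/6$ and $2$, respectively. As $z$ and $w$ have non-positive real parts,
\[
|e^z-e^w|\le|z-w|\le(2+|\theta|^3)\kappa(t).
\]
By Fourier inversion, $f(x)=\int e^{i\langle\theta,x\rangle}g(\theta)\,d\theta$ for a Schwartz function $g$. So we can take $C_f=\int(2+|\theta|^3)|g(\theta)|\,d\theta$.
\end{proof}

\begin{lem}\label{compare}
Let $0<\alpha<\beta$. Then $J(\alpha)<\infty$ implies $I(\beta)<\infty$, and $I(\alpha)<\infty$ implies $J(\beta)<\infty$.
\end{lem}

\begin{proof}
Choose $\alpha<\alpha'<\beta'<\beta$ and a smooth $f$ with $\ind_{\{|x|\le\alpha'\}}\le f\le\ind_{\{|x|\le\beta'\}}$. Because $m(t)\to0$, for small $t$ we have
\begin{equation}\label{sandW}
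p_\beta(t)\le1-\E f(W_t)\le p_\alpha(t).
\end{equation}
The largest eigenvalue of the covariance matrix of $G_t$ is $\sigma_t^2:=tV(b(t))/b^2(t)$. We claim that, with constants $c,C>0$ not depending on $t$,
\begin{equation}\label{sandG}
c\,e^{-\beta^2/(2\sigma_t^2)}\le1-\E f(G_t)\le C\,e^{-\alpha^2/(2\sigma_t^2)}.
\end{equation}
All three terms vanish if $\sigma_t=0$. Otherwise, diagonalizing the covariance matrix, we can realize $G_t$ so that $\sigma_tN_1\le|G_t|\le\sigma_t|N|$, where $N=(N_1,\dots,N_d)$ is standard normal. By Markov's inequality,
\[
1-\E f(G_t)\le\PP\{|N|>\alpha'/\sigma_t\}\le e^{-\alpha^2/(2\sigma_t^2)}\,\E\exp\bigl((\alpha/\alpha')^2|N|^2/2\bigr),
\]
and the last expectation is finite. In the other direction,
\[
1-\E f(G_t)\ge\PP\{N_1>\beta'/\sigma_t\}\ge(2\pi)^{-1/2}\exp\bigl(-(\beta'/\sigma_t+1)^2/2\bigr),
\]
and $(\beta'x+1)^2-\beta^2x^2$ is bounded above on $\R$. This proves \eqref{sandG}.

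By Lemmas \ref{cond} and \ref{fourier}, the difference between the middle terms of \eqref{sandW} and \eqref{sandG} is integrable at zero with respect to $dt/t$. Both implications follow.
\end{proof}

Since $I$ and $J$ are non-increasing, Lemma \ref{compare} gives
\[
\sup\{\alpha>0:J(\alpha)=\infty\}=\sup\{\alpha>0:I(\alpha)=\infty\}=:\alpha_*.
\]
It remains to prove Theorem \ref{crit}, that is, $L=\alpha_*$ almost surely. In the rest of this section only \eqref{b2} and \eqref{b3} are assumed.

Both bounds rest on one inequality. Given $0<\alpha<\beta$, choose $0<\eta<1$ with $\alpha(1+2\eta+\eta^\rho)<\beta$. For small $t$ we have $b((1+\eta)t)\le(1+2\eta)b(t)$ by \eqref{b3} and $b(\eta t)\le\eta^\rho b(t)$ by \eqref{b2}. Thus there is $\delta_0\in\,]0,1/2]$ such that
\begin{equation}\label{key}
\alpha\,b((1+\eta)t)+\alpha\,b(\eta t)<\beta\,b(t),\qquad0<t\le\delta_0.
\end{equation}

\subsection{The upper bound part}
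Let $\alpha_*<\alpha<\beta$, so that $I(\alpha)<\infty$. The idea is that a single crossing of $\beta b$ makes $|X|$ spend, on average, a fixed amount of logarithmic time above $\alpha b$. The total expected time near zero is
\[
R(\delta):=\E\int_0^{2\delta}\ind_{\{|X_t|>\alpha b(t)\}}\frac{dt}t=\int_0^{2\delta}p_\alpha(t)\frac{dt}t,
\]
which tends to $0$ with $\delta$.

Take $0<a<\delta\le\delta_0$ with $R(\delta)\le1/2$, and let
\[
T=\inf\{t\in[a,\delta]:|X_t|>\beta b(t)\},\qquad\inf\emptyset=\infty.
\]
This is a stopping time of the usual augmented filtration. By the strong Markov property \cite[Proposition I.6]{Ber}, conditionally on $T<\infty$ the process $X'_u=X_{T+u}-X_T$ is a copy of $X$ which is independent of $T$.

On $\{T<\infty\}$ we have $|X_T|\ge\beta b(T)$ by right continuity. If moreover $0<u\le\eta T$ and $|X'_u|\le\alpha b(u)$, then \eqref{key} gives
\[
|X_{T+u}|\ge\beta b(T)-\alpha b(\eta T)>\alpha b((1+\eta)T)\ge\alpha b(T+u).
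\]
As $T+u\le2T\le2\delta$, it follows that
\begin{align*}
R(\delta)&\ge\E\Bigl[\frac1{2T}\int_0^{\eta T}\ind_{\{|X'_u|\le\alpha b(u)\}}\,du\,;\,T<\infty\Bigr]\\
&=\E\Bigl[\frac1{2T}\int_0^{\eta T}(1-p_\alpha(u))\,du\,;\,T<\infty\Bigr]\ge\frac\eta4\,\PP\{T<\infty\}.
\end{align*}
The last step holds because $\int_0^{\eta T}p_\alpha(u)\,du\le\eta T\,R(\delta)\le\eta T/2$. Letting $a\downarrow0$, we obtain
\[
\PP\{L>\beta\}\le\PP\{|X_t|>\beta b(t)\text{ for some }t\in\,]0,\delta]\}\le4R(\delta)/\eta.
\]
Letting $\delta\downarrow0$ and then $\beta\downarrow\alpha_*$, we conclude that $L\le\alpha_*$ almost surely.

\subsection{The lower bound part}
Let $0<\alpha<\beta<\alpha_*$, so that $I(\beta)=\infty$. Suppose that $\PP\{L<\alpha\}>0$. Then for some $\delta\le\delta_0$ the event
\[
A=\{|X_t|\le\alpha b(t)\text{ for all }t\in\,]0,2\delta]\}
\]
has positive probability. The increment $D_t=X_{(1+\eta)t}-X_{\eta t}$ has the same law as $X_t$. On $A$, inequality \eqref{key} gives $|D_t|\le\beta b(t)$ for all $t\in\,]0,\delta]$.

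Put $r=\eta/(1+\eta)$. For fixed $s\in\,]0,\delta]$, the vectors $D_{r^ns}$, $n\ge0$, are increments over non-overlapping intervals, and so they are independent. Therefore
\[
\PP(A)\le\prod_{n\ge0}\bigl(1-p_\beta(r^ns)\bigr)\le\exp\Bigl(-\sum_{n\ge0}p_\beta(r^ns)\Bigr).
\]
This bounds the series uniformly in $s$, whence
\[
\int_0^\delta p_\beta(t)\frac{dt}t=\int_{r\delta}^\delta\sum_{n\ge0}p_\beta(r^ns)\frac{ds}s\le\log\frac1r\,\log\frac1{\PP(A)}<\infty.
\]
This contradicts $I(\beta)=\infty$. So $L\ge\alpha$ almost surely, and we let $\alpha\uparrow\alpha_*$. The proofs of Theorems \ref{crit} and \ref{main} are complete.\qed

\section{Proof of Corollary \ref{slow}}
The function $b(t)/t^{2/5}$ is increasing near zero, so \eqref{b2} holds with $\rho=2/5$. Write $b(t)=\sqrt t/\ell(1/t)$, where $\ell$ is slowly varying. Then \eqref{b1} is clear. Condition \eqref{b3} follows from Potter's bound \cite[Theorem 1.5.6]{BGT}, by which, for any $K>1$, we have $\ell(y)/\ell(x)\le K(y/x)^{1/2}$ whenever $y\ge x$ and $x$ is large enough.

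Put $v(u)=2V(b(e^{-u}))h^2(e^u)$, so that $\limsup_{u\to\infty}v(u)=\lambda^2$. The substitution $t=e^{-u}$ shows that $J(\alpha)$ is finite if and only if
\begin{equation}\label{Ju}
\int^\infty u^{-\alpha^2/v(u)}\,du<\infty.
\end{equation}
This is the case for $\alpha>\lambda$, and (a) follows from Theorem \ref{main}.

For (b), suppose first that \eqref{jumps} fails. We argue as in \cite[Proposition 4.2]{BDM}. For $K\ge1$ and small $t$ we have $Kb(t)\le b(K^{1/\rho}t)$, so $\int_0^\delta\Pb(Kb(t))\,dt=\infty$ for every $\delta\in\,]0,1]$. The jumps of $X$ form a Poisson point process with intensity $dt\,\Pi(dy)$. Hence, almost surely, there are arbitrarily small $t$ with $|X_t-X_{t-}|>Kb(t)$. At each such time $|X_t|$ or $|X_{t-}|$ exceeds $Kb(t)/2$, so $L\ge K/2$. Thus $L=\infty$ almost surely.

Now assume \eqref{jumps}, and let $0<\alpha<(1-q)^{1/2}\lambda$. Choose $\tau'$ and $\tau$ with $\alpha^2/\lambda^2<\tau'<\tau<1-q$, and a sequence $u_k\to\infty$ with $v(u_k)\to\lambda^2$. For large $k$, every $u\in[u_k-u_k^\tau/2,u_k]$ satisfies $u\ge u_k/2$ and hence $u_k\le u+u^\tau$. The monotonicity of $V$, $b$ and $h$ and the hypothesis on $h$ then give, for large $k$ and all such $u$,
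\[
v(u)\ge v(u_k)\,\frac{h^2(e^u)}{h^2(e^{u+u^\tau})}\ge\frac{\alpha^2}{\tau'}.
\]
This interval therefore contributes at least $u_k^{\tau-\tau'}/2$ to the integral in \eqref{Ju}. Letting $k\to\infty$ we get $J(\alpha)=\infty$, and Theorem \ref{main} yields (b).\qed

\end{document}
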